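# All toric noncommutative crepant resolutions are derived equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Špenko and Van den Bergh proved that the toric noncommutative crepant resolutions (NCCRs) of $\operatorname{Sym}(W)^T$ are derived equivalent when the torus representation $W$ is unimodular, generic and weakly symmetric. We remove all three hypotheses. Every toric NCCR of a toric singularity comes from a tilting bundle on one fixed Deligne–Mumford stack, the stack of a pulling triangulation. We also prove a depth criterion for two arbitrary NCCRs to be derived equivalent. It implies that, for a generic self-dual representation of any reductive group, all NCCRs given by modules of covariants are derived equivalent.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic zero. The ring $R$ is a normal Cohen–Macaulay domain of finite type over $k$, with canonical module $\omega_R$. We write MCM for maximal Cohen–Macaulay.

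An *NCCR* of $R$ is an algebra $\Lambda=\operatorname{End}_R(M)$, with $M\ne0$ finitely generated and reflexive, such that $\Lambda$ is MCM over $R$ and $\operatorname{gldim}\Lambda_{\mathfrak p}=\operatorname{ht}\mathfrak p$ for every prime $\mathfrak p$ [IW13]. For Gorenstein $R$, the last condition can be replaced by $\operatorname{gldim}\Lambda<\infty$, which is the definition used in [SV22]; see [VdB04]. An NCCR of a toric ring is *toric* if $M$ is a direct sum of modules of rank one.

The noncommutative Bondal–Orlov conjecture [VdB04, IW13] predicts that all NCCRs of $R$ are derived equivalent.

### Previously known results

* The conjecture holds if $\dim R\le3$, by Iyama–Reiten [IR08] in the Gorenstein case and Iyama–Wemyss [IW13] in general. The latter paper also gives a sufficient condition in higher dimension, involving the terms of two approximation resolutions.
* Špenko and Van den Bergh [SV22] proved that all toric NCCRs of $\operatorname{Sym}(W)^T$ are derived equivalent if $W$ is a unimodular, generic and weakly symmetric representation of a torus $T$. Weak symmetry means that the opposite of each ray containing a nonzero weight also contains a nonzero weight.
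* Tomonaga [Tom25] proved the same conclusion for Gorenstein toric singularities with class group of rank one. He also showed that their toric NCCRs are connected by mutations.
* For quasi-symmetric representations of reductive groups, the particular NCCRs given by the "windows" of [SV17] are derived equivalent, by Halpern-Leistner–Sam [HLS20]; see also Hara–Hirano [HH23].
* Enomoto [Eno26] treats complete local Gorenstein rings that reduce modulo a regular sequence to a three-dimensional isolated singularity, assuming some maximal modifying module reduces to a maximal modifying module.

To our knowledge, derived equivalence of all toric NCCRs was open for general toric singularities of dimension at least four and class group rank at least two. Many such singularities have toric NCCRs and are not weakly symmetric; see [HN26].

### New results

Let $\sigma\subset\mathbb R^n$ be a strongly convex rational polyhedral cone of dimension $n$, and put $R=k[\sigma^\vee\cap\mathbb Z^n]$. Let $\kappa\in\operatorname{Cl}(R)$ be the canonical class. Any ordering of the rays of $\sigma$ determines a pulling triangulation (§4), and hence a smooth toric Deligne–Mumford stack $\mathcal X$.

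Each $c\in\operatorname{Cl}(R)$ gives a rank one reflexive module $S_c$ and a line bundle $\mathcal O(c)$ on $\mathcal X$. For a finite nonempty set $L\subset\operatorname{Cl}(R)$, put
$$M_L=\bigoplus_{c\in L}S_c,\qquad \Lambda_L=\operatorname{End}_R(M_L),\qquad \mathcal E_L=\bigoplus_{c\in L}\mathcal O(c).$$

**Theorem A.** *The algebra $\Lambda_L$ is an NCCR if and only if $L+\kappa=L$ and $\mathcal E_L$ is a tilting bundle on $\mathcal X$. Consequently, every toric NCCR $\Lambda$ of $R$ admits an $R$-linear equivalence*
$$D^b(\operatorname{mod}\Lambda)\simeq D^b(\operatorname{coh}\mathcal X).$$
*In particular, all toric NCCRs of $R$ are derived equivalent.*

If $R$ is Gorenstein, then $\kappa=0$ and the condition $L+\kappa=L$ is automatic.

**Corollary B.**

1. *Let $W$ be any finite-dimensional representation of any diagonalizable group $G$. All NCCRs of $\operatorname{Sym}(W)^G$ given by modules of covariants are derived equivalent.*
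2. *Suppose $\sigma$ is the cone over a lattice polytope $P$ at height one. Every toric NCCR of $R$ is derived equivalent to the stack of every regular lattice triangulation of $P$, and so to every projective toric crepant resolution. Its defining module has exactly $\operatorname{Vol}(P)$ nonisomorphic indecomposable summands, where $\operatorname{Vol}$ is normalized volume.*

Part 1 is the main theorem of [SV22] with every hypothesis on $W$ removed. Part 2 establishes, for toric NCCRs, the number of summands predicted by Van den Bergh [VdB23].

The next two results go beyond toric rings.

**Theorem C.** *Let $R$ be any normal Cohen–Macaulay domain of finite type over $k$, and let $\Lambda=\operatorname{End}_R(M)$ and $\Lambda'=\operatorname{End}_R(N)$ be NCCRs. Suppose that*
$$\operatorname{depth}_{R_{\mathfrak p}}\operatorname{Hom}_R(M,N)_{\mathfrak p}>\tfrac12\operatorname{ht}\mathfrak p\qquad\text{for every prime }\mathfrak p\neq0.$$
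*Then $\operatorname{Hom}_R(M,N)$ is a tilting $\Lambda$-module with endomorphism ring $\Lambda'$. Hence $\Lambda$ and $\Lambda'$ are derived equivalent.*

In dimension at most three the hypothesis follows from reflexivity, so this recovers the Iyama–Wemyss theorem in those dimensions.

Let $W$ be a representation of a reductive group $G$. It is *generic* if the points of $W^*$ with closed orbit and trivial stabilizer form a nonempty set whose complement has codimension at least two. Call $W$ *balanced* if every one-parameter subgroup of $G$ has equally many positive and negative weights on $W$, counted with multiplicity. Self-dual representations are balanced. For a finite-dimensional representation $U$, the *module of covariants* is $M(U)=(U\otimes\operatorname{Sym}W)^G$.

**Theorem D.** *Let $W$ be a generic balanced representation of a reductive group $G$, and let $R=\operatorname{Sym}(W)^G$. If $M(U)$ and $M(U')$ give NCCRs of $R$, then these NCCRs are derived equivalent via the tilting module $M(U^*\otimes U')$.*

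Every representation of a connected semisimple group with simple factors of types $A_1$, $B_r$, $C_r$, $D_{2r}$, $G_2$, $F_4$, $E_7$, $E_8$ is self-dual. For these groups Theorem D applies to all generic $W$.

We do not prove the conjecture for arbitrary non-toric NCCRs of toric rings, and we do not address existence of NCCRs.

### Method

For Theorem A we follow the strategy of [HLS20, SV22]: embed the derived category of the NCCR in that of a stack, then use duality to obtain an equivalence. The embedding requires that Cohen–Macaulayness of $S_c$ imply vanishing of the higher cohomology of $\mathcal O(c)$. The relation between these two properties was studied by Perling [Per11]. As observed in [SV22], the implication can fail without weak symmetry.

The new point is that it always holds on a pulling triangulation (Theorem 4.1). Example 5.1 shows that the choice of triangulation matters even for modules that give NCCRs.

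## 2. Algebraic preliminaries

Modules over noncommutative rings are right modules unless stated otherwise. Let $\Lambda=\operatorname{End}_R(M)$ with $M\neq0$ reflexive. We use two standard facts [IW13, Lemmas 2.3 and 2.5].

**(F1)** The functor $\operatorname{Hom}_R(M,-)$ is fully faithful on reflexive $R$-modules. It identifies $\operatorname{add}M$ with the finitely generated projective $\Lambda$-modules.

**(F2)** If $\Lambda$ is an NCCR and $Z\ne0$ is a finitely generated left or right $\Lambda_{\mathfrak p}$-module, then $\operatorname{pd}Z+\operatorname{depth}Z=\operatorname{ht}\mathfrak p$.

Put $M^\omega=(M\otimes_R\omega_R)^{**}$. This operation is an autoequivalence of the category of reflexive modules. The trace pairing gives an isomorphism of bimodules
$$\omega_\Lambda:=\operatorname{Hom}_R(\Lambda,\omega_R)\cong\operatorname{Hom}_R(M,M^\omega).\tag{2.1}$$
Indeed, both sides are reflexive, and the pairing is perfect in codimension one, where $M$ is free.

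**Lemma 2.1.** *If $\Lambda$ is an NCCR, then $\omega_\Lambda$ is projective on both sides and $\operatorname{add}M^\omega=\operatorname{add}M$.*

*Proof.* The module $\omega_\Lambda$ is MCM, so it is projective on both sides by (F2). Projectivity on the right, (2.1) and (F1) give $M^\omega\in\operatorname{add}M$. Projectivity on the left says that $\operatorname{Hom}_R((M^\omega)^*,M^*)$ is a projective right $\operatorname{End}_R((M^\omega)^*)$-module. By (F1), $M^*\in\operatorname{add}(M^\omega)^*$, so $M\in\operatorname{add}M^\omega$. ∎

We call a module or sheaf $E$ *tilting* if $\operatorname{Ext}^{>0}(E,E)=0$ and $E$ generates the bounded derived category as a thick subcategory. In that case $\operatorname{RHom}(E,-)$ identifies the bounded derived category with the category of perfect $\operatorname{End}(E)$-complexes.

The next lemma is the usual Calabi–Yau splitting argument, as in [BKR01].

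**Lemma 2.2.** *Let $\mathcal D$ be the bounded derived category of coherent sheaves on a smooth toric Deligne–Mumford stack, or of finitely generated modules over an NCCR. Let $E$ be a sheaf or module with $\operatorname{Ext}^{>0}(E,E)=0$, and put $B=\operatorname{End}(E)$. Assume:*

1. *$\operatorname{RHom}(E,F)$ is a perfect $B$-complex for all $F\in\mathcal D$.*
2. *For $Q\in\mathcal D$, $\operatorname{RHom}(E,Q)=0$ implies $\operatorname{RHom}(Q,E)=0$.*

*Then every $F\in\mathcal D$ is a direct sum $F'\oplus Q$ with $F'\in\operatorname{thick}(E)$ and $\operatorname{RHom}(E,Q)=0$.*

*Proof.* By (1), the object $F'=\operatorname{RHom}(E,F)\otimes^{\mathbf L}_BE$ lies in $\operatorname{thick}(E)$. The evaluation map $F'\to F$ becomes an isomorphism under $\operatorname{RHom}(E,-)$, so its cone $Q$ satisfies $\operatorname{RHom}(E,Q)=0$. By (2), the connecting map $Q\to F'[1]$ is zero. ∎

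## 3. Toric stacks

We use [CLS11] for standard toric geometry. Let $v_1,\dots,v_d$ be the primitive generators of the rays of $\sigma$, and put $X=\operatorname{Spec}R$. Then
$$A:=\operatorname{Cl}(R)=\operatorname{coker}\bigl(\mathbb Z^n\to\mathbb Z^d,\ m\mapsto(\langle m,v_i\rangle)_i\bigr).$$
The Cox ring $S=k[x_1,\dots,x_d]$ is $A$-graded, with $S_0=R$. Its graded pieces $S_c$ represent the isomorphism classes of rank one reflexive $R$-modules. We have
$$\operatorname{Hom}_R(S_b,S_c)=S_{c-b},\qquad \omega_R=S_\kappa,\qquad \kappa=-\textstyle\sum_i\deg x_i.$$

A *triangulation* of $\sigma$ will mean a simplicial fan $\Sigma$ with support $\sigma$ and the same rays as $\sigma$. We also regard $\Sigma$ as a simplicial complex on $\{1,\dots,d\}$. Put
$$\Omega_\Sigma=\bigcup_{\tau\in\Sigma}\{x\in\mathbb A^d: x_j\ne0\text{ for all }j\notin\tau\},\qquad \mathcal X_\Sigma=[\Omega_\Sigma/\operatorname{Spec}k[A]].$$
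There are morphisms
$$\mathcal X_\Sigma\xrightarrow{\ q\ }Y_\Sigma\xrightarrow{\ \pi\ }X,$$
where $Y_\Sigma$ is the toric variety of $\Sigma$ and $\pi$ is proper and birational.

Over the chart of a maximal cone, $q$ has the form $[\mathbb A^n/H]\to\mathbb A^n/H$ with $H$ finite. Thus $q_*$ is exact and preserves coherence. Since the $v_i$ are primitive, $q$ is an isomorphism outside a closed subset of codimension at least two.

The graded module $S(c)$ defines a line bundle $\mathcal O(c)$ on $\mathcal X_\Sigma$. If $D=\sum a_iD_i$ is an invariant Weil divisor of class $c$, then
$$q_*\mathcal O(c)=\mathcal O_{Y_\Sigma}(D),\qquad H^0(\mathcal X_\Sigma,\mathcal O(c))=S_c.$$
In particular, $\operatorname{End}(\mathcal E_L)=\Lambda_L$.

For a simplicial fan $\Delta$ on these rays, let $\Delta_I$ be the induced subcomplex on $I\subset\{1,\dots,d\}$. The weight $m$ part of cohomology is given by [CLS11, Theorem 9.1.3]:
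$$H^i(Y_\Delta,\mathcal O(D))_m\cong\widetilde H^{i-1}(\Delta_I;k),\qquad I=\{j:\langle m,v_j\rangle+a_j<0\}.\tag{3.1}$$

Every coherent sheaf on $\mathcal X_\Sigma$ comes from a finitely generated graded $S$-module. Such a module has a finite resolution by summands of finitely generated graded free modules. Hence the line bundles $\mathcal O(c)$ generate $D^b(\operatorname{coh}\mathcal X_\Sigma)$ as a thick subcategory, and every object is represented by a bounded complex of vector bundles.

**Lemma 3.1.** *For $E,F\in D^b(\operatorname{coh}\mathcal X_\Sigma)$, the complex $\operatorname{RHom}(E,F)$ lies in $D^b(\operatorname{mod}R)$, and*
$$\operatorname{RHom}(F,E(\kappa))\cong\operatorname{RHom}_R(\operatorname{RHom}(E,F),\omega_R).$$

*Proof.* Replacing $F$ by $E^\vee\otimes F$, we may assume $E=\mathcal O$. The first assertion follows from properness of $\pi$.

Write $Y=Y_\Sigma$ and suppose first that $F$ is a vector bundle. The local description of $q$ shows that $q_*F$ is an MCM sheaf, so $\mathcal Ext^{>0}_Y(q_*F,\omega_Y)=0$. Since $q_*\mathcal O(\kappa)=\omega_Y$, there is a natural map
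$$q_*(F^\vee(\kappa))\longrightarrow\mathcal Hom_Y(q_*F,\omega_Y).$$
Both sides are reflexive, and the map is an isomorphism in codimension one. It is therefore an isomorphism.

Applying this termwise to a bounded complex of vector bundles gives $q_*(F^\vee(\kappa))\cong R\mathcal Hom_Y(q_*F,\omega_Y)$ for all $F$. The varieties $X$ and $Y$ are Cohen–Macaulay of the same dimension, so $\pi^!\omega_X=\omega_Y$. Grothendieck duality for $\pi$ completes the proof. ∎

## 4. Vanishing on a pulling triangulation

For a nonzero face $\phi$ of $\sigma$, let $v(\phi)$ be the generator $v_i\in\phi$ of least index. Define fans $\Sigma(\phi)$ recursively, starting from $\Sigma(0)=\{0\}$. The fan $\Sigma(\phi)$ consists of the cones
$$\tau\quad\text{and}\quad\tau+\mathbb R_{\ge0}v(\phi),$$
where $\tau\in\Sigma(\psi)$ and $\psi$ is a facet of $\phi$ not containing $v(\phi)$.

This is the classical *pulling triangulation* of $\phi$. It is regular, and its restriction to any face $\psi$ of $\phi$ is $\Sigma(\psi)$ [DRS10, §4.3].

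Put $\Sigma=\Sigma(\sigma)$, $Y=Y_\Sigma$ and $\mathcal X=\mathcal X_\Sigma$. Let $\partial\Sigma$ be the subfan of cones contained in the boundary of $\sigma$. By construction:

**(P)** The simplicial complex $\Sigma$ is a cone with apex $1$, and every simplex not containing $1$ belongs to $\partial\Sigma$.

**Theorem 4.1.** *If $S_c$ is MCM, then $H^i(\mathcal X,\mathcal O(c))=0$ for all $i>0$.*

*Proof.* Choose an invariant divisor $D=\sum a_iD_i$ of class $c$. We must show that $H^{>0}(Y,\mathcal O_Y(D))=0$. We use induction on $n$. If $n\le2$, then $\sigma$ is simplicial and $Y=X$ is affine. Assume $n\ge3$.

*Step 1: cohomology away from the fixed point.* Let $\mathfrak m$ be the ideal of the torus fixed point of $X$. Let $X^\circ$ be the complement of this point, and put $Y^\circ=\pi^{-1}(X^\circ)=Y_{\partial\Sigma}$. The affine charts $X_\phi$ of the proper faces $\phi$ of $\sigma$ cover $X^\circ$.

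For such a face, let $X'$ and $Y'$ be the toric varieties of $\phi$ and $\Sigma(\phi)$ in the lattice $\mathbb Z^n\cap\mathbb R\phi$. A splitting of the lattice identifies $\pi^{-1}(X_\phi)\to X_\phi$ with
$$Y'\times\mathbb G_m^{\,n-\dim\phi}\longrightarrow X'\times\mathbb G_m^{\,n-\dim\phi}.$$
Under this identification, $D$ is pulled back from $D'=\sum_{v_i\in\phi}a_iD_i$. The sheaf $\mathcal O_{X'}(D')$ is MCM, because its pullback to $X_\phi$ is MCM. By induction and flat base change, $R^i\pi_*\mathcal O_Y(D)$ vanishes on $X_\phi$ for $i>0$.

Thus the higher direct images vanish on $X^\circ$. Since $\pi_*\mathcal O_Y(D)=\mathcal O_X(D)$ and $S_c$ has depth $n$ at $\mathfrak m$, we obtain
$$H^i(Y^\circ,\mathcal O(D))=H^i(X^\circ,\mathcal O(D))=H^{i+1}_{\mathfrak m}(S_c)=0\qquad(1\le i\le n-2).\tag{4.1}$$

*Step 2: comparison in each weight.* Fix $m\in\mathbb Z^n$ and let $I$ be as in (3.1). We show that $\widetilde H^{i-1}(\Sigma_I;k)=0$ for every $i\ge1$.

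If $1\in I$, then $\Sigma_I$ is a cone by (P), so its reduced cohomology vanishes.

If $1\notin I$, then $\Sigma_I=(\partial\Sigma)_I$ by (P). For $1\le i\le n-2$, formula (3.1) for $\partial\Sigma$ and (4.1) give
$$\widetilde H^{i-1}(\Sigma_I;k)=H^i(Y^\circ,\mathcal O(D))_m=0.$$
Finally, $\partial\Sigma$ is a triangulated $(n-2)$-sphere. The subcomplex $(\partial\Sigma)_I$ omits the vertex $1$, so it is proper and has no cohomology in degrees $\ge n-2$. This covers $i\ge n-1$. ∎

## 5. Proofs of Theorem A and Corollary B

### An NCCR gives a tilting bundle

Suppose $\Lambda=\Lambda_L$ is an NCCR, and write $\mathcal E=\mathcal E_L$.

If $S_c\in\operatorname{add}M_L$, then the identity of $S_c$ factors through a sum of modules $S_b$ with $b\in L$. Hence $1\in\sum_{b\in L}S_{c-b}S_{b-c}$. Since $S_e\subset(x_1,\dots,x_d)$ for $e\ne0$, this forces $c\in L$. Now $M_L^\omega=M_{L+\kappa}$, so Lemma 2.1 gives $L+\kappa=L$. In particular, $\mathcal E(\kappa)\cong\mathcal E$.

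For $b,c\in L$, the module $S_{c-b}$ is a summand of $\Lambda$, so it is MCM. Theorem 4.1 gives
$$\operatorname{Ext}^i(\mathcal E,\mathcal E)=\bigoplus_{b,c\in L}H^i(\mathcal X,\mathcal O(c-b))=0\qquad(i>0).$$

We apply Lemma 2.2. Its first hypothesis follows from Lemma 3.1 and $\operatorname{gldim}\Lambda<\infty$. Its second follows from Lemma 3.1 and $\mathcal E(\kappa)\cong\mathcal E$. So, for every $c\in A$,
$$\mathcal O(c)\cong F'\oplus Q,\qquad F'\in\operatorname{thick}(\mathcal E),\qquad \operatorname{RHom}(\mathcal E,Q)=0.$$
The object $\mathcal O(c)$ is indecomposable, since its endomorphism ring is the domain $R$. Also $F'\neq0$, since $\operatorname{Hom}(\mathcal E,\mathcal O(c))=\bigoplus_{b\in L}S_{c-b}\ne0$. Therefore $Q=0$.

Thus $\operatorname{thick}(\mathcal E)$ contains every $\mathcal O(c)$, and $\mathcal E$ is tilting. As $\Lambda$ has finite global dimension, we obtain an $R$-linear equivalence
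$$\operatorname{RHom}(\mathcal E,-):D^b(\operatorname{coh}\mathcal X)\xrightarrow{\ \sim\ }D^b(\operatorname{mod}\Lambda).$$
Deleting repeated summands shows that every toric NCCR is $R$-linearly Morita equivalent to an NCCR of the form $\Lambda_L$. This proves the derived equivalence assertions of Theorem A.

### A tilting bundle gives an NCCR

This direction is standard, but we include the argument. Suppose $L+\kappa=L$ and $\mathcal E=\mathcal E_L$ is tilting, and put $\Lambda=\Lambda_L$. By Lemma 3.1, the complex $\operatorname{RHom}_R(\Lambda,\omega_R)\cong\operatorname{RHom}(\mathcal E,\mathcal E(\kappa))$ is concentrated in degree zero. Hence $\Lambda$ is MCM. By (2.1), $\omega_\Lambda\cong\Lambda$ as a right module.

The functor $\Phi=\operatorname{RHom}(\mathcal E,-)$ is an equivalence onto the perfect $\Lambda$-complexes. It sends sheaves to complexes with cohomology in degrees $[0,n]$.

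Let $Z$ be a finitely generated $\Lambda$-module and put $r=n+1$. Cut off a resolution of $Z$ by finitely generated projectives at degree $-r$. This gives a perfect complex $C\cong\Phi(F)$ with $\tau_{>-r}C=Z$. Consider the triangle
$$\Phi(\tau_{\le-r}F)\longrightarrow C\longrightarrow C':=\Phi(\tau_{>-r}F)\longrightarrow.$$
The complex $C'$ has cohomology in degrees $>-r$, so $C\to C'$ factors through $Z$. The first term has cohomology in negative degrees, so $C\to Z$ factors through $C'$. The resulting composite $Z\to C'\to Z$ is the identity, as one sees on $H^0$. Thus $Z$ is a summand of a perfect complex and has finite projective dimension.

Finally,
$$\operatorname{Ext}^i_\Lambda(Z,\Lambda)\cong\operatorname{Ext}^i_\Lambda(Z,\omega_\Lambda)\cong\operatorname{Ext}^i_R(Z,\omega_R).$$
Localize at $\mathfrak p$ and compare the top nonzero degrees. This gives $\operatorname{pd}Z_{\mathfrak p}=\operatorname{ht}\mathfrak p-\operatorname{depth}Z_{\mathfrak p}$ whenever $Z_{\mathfrak p}\ne0$. Hence $\operatorname{gldim}\Lambda_{\mathfrak p}=\operatorname{ht}\mathfrak p$, and Theorem A is proved. ∎

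### Proof of Corollary B

(1) Choose a basis of weight vectors in $W$. The invariant ring is a normal affine semigroup ring whose only units are scalars, so it has the form required in Theorem A.

A module of covariants is a finite sum of finitely generated modules spanned by monomials. Sort these monomials into cosets of the group generated by the invariant monomials. This decomposes the module into summands of rank one. If the module gives an NCCR, that NCCR is therefore toric, and Theorem A applies.

(2) The stacks of the regular lattice triangulations of $P$ are the GIT quotient stacks for the chambers of a single unimodular representation of a diagonalizable group. They are all derived equivalent by wall crossing [Kaw05, HL15, BFK19]. The pulling triangulation is one of these triangulations, so the first assertion follows from Theorem A.

Grade $\Lambda_L$ by total degree in the $x_i$. It is a nonnegatively graded noetherian ring of finite global dimension, with degree zero part $k^{|L|}$. Hence $K_0(\Lambda_L)\cong\mathbb Z^{|L|}$ [Qui73, §6, Theorem 7]. On the other hand, $K_0(\mathcal X)$ has rank $\operatorname{Vol}(P)$ [BH06a, BH06b]. Theorem A now gives $|L|=\operatorname{Vol}(P)$. ∎

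### The triangulation cannot be arbitrary

**Example 5.1.** Let $\sigma$ be the cone over the polytope with vertices, in order,
$$(1,0,0),\quad(0,0,0),\quad(1,-2,0),\quad(0,1,0),\quad(0,0,1),\quad(1,0,-1).$$
This is a combinatorial octahedron with opposite pairs $12$, $34$, $56$. The class group is $\mathbb Z^2$, and the degrees of $x_1,\dots,x_6$ are
$$(-1,-1),\quad(-2,-1),\quad(1,0),\quad(2,0),\quad(0,1),\quad(0,1).$$
Up to a change of basis, this is the unimodular representation used in [SV22] to show that their vanishing result can fail without weak symmetry.

The pulling triangulation has maximal simplices $1235,1236,1245,1246$. Its stack $\mathcal X$ is the total space of $\mathcal O(-1,-1)\oplus\mathcal O(-2,-1)$ over the stack $\mathbb P(1,2)\times\mathbb P^1$. Take $L=\{0,1,2\}\times\{0,1\}$.

On the base, $\mathcal O(a,b)$ has no higher cohomology when $a\ge-2$ and $b\ge-1$. Pushing forward to the base therefore gives $\operatorname{Ext}^{>0}(\mathcal E_L,\mathcal E_L)=0$. The Koszul complexes of $(x_3,x_4)$ and $(x_5,x_6)$ are exact on $\mathcal X$, and show that $\mathcal E_L$ generates all the $\mathcal O(c)$. Thus $\Lambda_L$ is an NCCR.

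The character $(-3,-2)$ defines another regular triangulation $\Sigma'$, with maximal simplices
$$3456,\quad1356,\quad1456,\quad2345,\quad2346.$$
Its induced subcomplex on $\{1,3,4\}$ is a circle. Apply (3.1) with $m=0$ and $D=-D_1-D_3-D_4$, which has class $(-2,1)$. We obtain
$$\operatorname{Ext}^2_{\mathcal X_{\Sigma'}}(\mathcal O(2,0),\mathcal O(0,1))\ne0.$$
So $\mathcal E_L$ is not tilting on $\mathcal X_{\Sigma'}$.

## 6. Proof of Theorem C

Put $T=\operatorname{Hom}_R(M,N)$, $T'=\operatorname{Hom}_R(M,N^\omega)$ and $\mathbb D=\operatorname{RHom}_R(-,\omega_R)$. By (F1), $\operatorname{End}_\Lambda(T)=\Lambda'$. By Lemma 2.1 applied to $N$, $\operatorname{add}T'=\operatorname{add}T$.

*Step 1: duality.* Since $\omega_\Lambda$ is projective on the left, $T\otimes^{\mathbf L}_\Lambda\omega_\Lambda$ is concentrated in degree zero and reflexive over $R$. Using (2.1), define
$$T\otimes_\Lambda\omega_\Lambda\longrightarrow T',\qquad f\otimes g\longmapsto f^\omega\circ g.$$
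This map of reflexive modules is an isomorphism in codimension one, and hence everywhere.

The module $T$ is perfect over $\Lambda$. Put $T^\vee=\operatorname{RHom}_\Lambda(T,\Lambda)$. For $Q\in D^b(\operatorname{mod}\Lambda)$ we have $\operatorname{RHom}_\Lambda(T,Q)=Q\otimes^{\mathbf L}_\Lambda T^\vee$, and $\mathbb D(T^\vee)=T\otimes^{\mathbf L}_\Lambda\omega_\Lambda=T'$. Tensor–Hom adjunction gives
$$\mathbb D\operatorname{RHom}_\Lambda(T,Q)\cong\operatorname{RHom}_\Lambda(Q,T').\tag{6.1}$$

*Step 2: vanishing of self-extensions.* Suppose $\operatorname{Ext}^{>0}_\Lambda(T,T)\ne0$. Localize at a minimal prime $\mathfrak p$ of its support, and omit the localization from the notation in this step. Put $h=\operatorname{ht}\mathfrak p$ and $e=\operatorname{pd}_\Lambda T$. Then $e\ge1$, so $\mathfrak p\ne0$. By (F2) and the hypothesis,
$$1\le e<h/2.$$

Let $K=\operatorname{RHom}_\Lambda(T,T)$ and $C=\tau_{\ge1}K$. The cohomology modules of $C$ have finite length, and $H^i(C)\neq0$ for some $1\le i\le e$. Put $j=h-i$. Local duality gives
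$$H^j(\mathbb DC)=\operatorname{Ext}^h_R(H^i(C),\omega_R)\ne0,\qquad j\ge h-e>e\ge1.$$

Dualizing the triangle $\Lambda'\to K\to C\to$ gives an exact sequence
$$H^{j-1}(\mathbb D\Lambda')\longrightarrow H^j(\mathbb DC)\longrightarrow H^j(\mathbb DK).$$
The left term vanishes because $\Lambda'$ is MCM and $j-1\ge1$. By (6.1), the right term is $\operatorname{Ext}^j_\Lambda(T,T')$, which vanishes because $j>e$. This is a contradiction.

*Step 3: generation.* Lemma 2.2 applies to $T$. Its first hypothesis holds because $\Lambda$ and $\Lambda'$ are module-finite over $R$ and have finite global dimension. Its second follows from (6.1) and $\operatorname{add}T'=\operatorname{add}T$.

Thus $\Lambda\cong F'\oplus Q$ with $F'\in\operatorname{thick}(T)$ and $\operatorname{RHom}_\Lambda(T,Q)=0$. As a summand of $\Lambda$, the object $Q$ has the form $\operatorname{Hom}_R(M,M')$ for a summand $M'$ of $M$. By (F1),
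$$\operatorname{Hom}_R(N,M')=\operatorname{Hom}_\Lambda(T,Q)=0.$$
Since $N\neq0$ and both $N$ and $M'$ are torsion-free, $M'=0$. Hence $\Lambda\in\operatorname{thick}(T)$, and $T$ is tilting. ∎

## 7. Proof of Theorem D

Put $V=W^*$ and $S=\operatorname{Sym}W$, and let $p:V\to X=\operatorname{Spec}R$ be the quotient map. The ring $R$ is normal, and it is Cohen–Macaulay by the Hochster–Roberts theorem. Genericity gives $\dim X=\dim V-\dim G$. It also implies that modules of covariants are reflexive and satisfy
$$\operatorname{Hom}_R(M(U),M(U'))\cong M(U^*\otimes U');\tag{7.1}$$
see [SV17].

We need a smallness estimate. Estimates of this kind appear for symmetric quivers in [MR19] and for symmetric stacks in [BDIKP25]. We prove the form we use.

**Lemma 7.1.** *For every irreducible closed subset $Z\subsetneq X$,*
$$\operatorname{codim}_Vp^{-1}(Z)>\tfrac12\operatorname{codim}_XZ.$$

*Proof.* We use the following consequences of Luna's slice theorem [Lun73]. The variety $X$ is a finite union of locally closed strata $X_H$, indexed by the conjugacy classes of stabilizers $H$ of points with closed orbit. Each such $H$ is reductive. Decompose $V$ as an $H$-module:
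$$V\cong\mathfrak g/\mathfrak h\oplus E_0\oplus E,$$
where $H$ acts trivially on $E_0$ and $E^H=0$. Then $\dim X_H=\dim E_0$, and the fibres of $p$ over $X_H$ are isomorphic to $G\times^H\mathcal N$, where $\mathcal N$ is the nullcone of $E$.

Thus $X_H$ has codimension $c_H$ and the fibres over it have dimension $\dim G+e_H$, where
$$c_H=\dim E-\dim H,\qquad e_H=\dim\mathcal N-\dim H.$$

If $H$ is finite, then $e_H=0$. Suppose $H$ is infinite. The $H$-modules $V$, $\mathfrak g$ and $\mathfrak h$ are balanced, so $E$ is balanced. By the Hilbert–Mumford criterion, $\mathcal N$ is a finite union of sets $H\cdot E^{\lambda>0}$, where $E^{\lambda>0}$ is the sum of the positive weight spaces of a one-parameter subgroup $\lambda$ of $H$. This subspace has dimension at most $\frac12\dim E$, and it is stable under a Borel subgroup of $H^\circ$. Hence
$$\dim\mathcal N\le\tfrac12\dim E+\tfrac12(\dim H-\operatorname{rank}H).$$
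It follows that $e_H\le\frac12(c_H-\operatorname{rank}H)<\frac12c_H$.

Let $h=\operatorname{codim}_XZ\ge1$. If $Z\cap X_H$ is nonempty, its codimension $c$ in $X$ satisfies $c\ge\max(h,c_H)$. In both cases above, $e_H<c/2$. Therefore
$$\operatorname{codim}_Vp^{-1}(Z\cap X_H)\ge c-e_H>c/2\ge h/2.$$
There are finitely many strata, so the lemma follows. ∎

Now let $\mathfrak p\ne0$ be a prime of $R$, and let $Z\subset X$ be its zero set. For any representation $U''$, the module $M(U'')$ is an $R$-direct summand of $U''\otimes S$. Hence $H^i_{\mathfrak p}(M(U''))$ is a summand of $U''\otimes H^i_{\mathfrak pS}(S)$. Since $S$ is a polynomial ring, the latter vanishes for $i<\operatorname{codim}_Vp^{-1}(Z)$. Localizing and applying Lemma 7.1 gives
$$\operatorname{depth}_{R_{\mathfrak p}}M(U'')_{\mathfrak p}\ge\operatorname{codim}_Vp^{-1}(Z)>\tfrac12\operatorname{ht}\mathfrak p.$$
Take $U''=U^*\otimes U'$. By (7.1), Theorem C applies to $M(U)$ and $M(U')$. ∎
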